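\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{The broadband responses of passive electromagnetic media under a speed limit, and optimal approximate cloaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

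\begin{abstract}
We determine which boundary responses can be produced, over a band of frequencies and to arbitrary accuracy, by passive media that fill a given domain in $\RR^3$ and transport energy with speed at most $c$. The fields solve the full Maxwell equations, and the permittivity and permeability may be anisotropic, inhomogeneous, dispersive and lossy. A reciprocal response is attainable if and only if it satisfies an explicit family of energy inequalities with matrix valued weights. The attainable set is therefore convex, and the least broadband visibility of a passive cloak is the value of a convex program. For media that tend to the vacuum at high frequency, the inequalities are sufficient with $c=1$ and necessary with $c=2$, and neither constant can be improved. We also show that the classical constraints are incomplete: there are passive, reciprocal responses that obey relativistic causality, and that no such medium approximates on any band.
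\end{abstract}

\section{Introduction}

Suppose that a region $\Omega\subset\RR^3$ may be filled with any passive electromagnetic material in which energy does not travel faster than a given speed. In this paper we ask which responses an observer on the boundary can be made to see over a whole band of frequencies. Broadband cloaking is the special case in which $\Omega$ surrounds an obstacle, and the desired response is that of the homogeneous background. The cloaks obtained by a change of variables \cite{GLU,PSS,Leon}, and their regularizations \cite{KOVW}, solve this problem when the material parameters can be prescribed at will. For scalar waves, a Drude-Lorentz term was added to such cloaks by Nguyen and Vogelius \cite{NV} and by Cakoni, Hovsepyan and Vogelius \cite{CHV}. The latter paper, which is our starting point, shows that the resulting passive device scatters arbitrarily little on any bounded band as the regularization parameter $\epsilon$ tends to $0$. However, a Drude-Lorentz term does not change the velocity of wave fronts, and at the inner boundary of the cloak this velocity is of order $1/\epsilon$. That a speed limit obstructs broadband cloaking was pointed out in \cite{PSS,Mi}. Quantitative limitations have since been derived from analyticity and sum rules \cite{Ha,MA}, with rigorous results in the quasistatic regime due to Cassier and Milton \cite{CM} and to Cassier, Milton and Welters \cite{CMW}. Other bounds come from positivity properties of the scattering operator \cite{ZMM}, or from semidefinite relaxation of the local conservation laws of a given material \cite{KM,St}; see \cite{MM} for a survey. All of these are necessary conditions. They do not tell us whether further constraints remain to be found, or what can actually be achieved.

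We answer both questions. The first answer is a complete list of constraints. Take any finite number of experiments, at possibly different complex frequencies, and pair the Gram matrix of their boundary waves with a matrix valued weight $M(x)$. If $M$ varies slowly enough in comparison with the speed limit, then the weighted outgoing energy cannot exceed the weighted incoming energy. Constant weights give the Nevanlinna-Pick conditions, which underlie the sum rules. Scalar weights give the finite speed of propagation, as in the Combes-Thomas estimate \cite{CT}. Our main theorem states that every reciprocal response which satisfies all the matrix inequalities is a limit of responses of passive media that obey the speed limit. The second answer is that the matrix inequalities contain new information. There are responses which are analytic, passive and reciprocal, and which propagate as slowly as we please, but which violate the inequalities for a speed limit as large as we please. For cloaking, the main theorem turns the optimization over all materials and all microstructures into a convex problem with the same value. As an illustration we show that an arbitrarily thin spherical shell of Drude-Lorentz material, which tends to the vacuum at high frequency, can cloak on any band in a host of refractive index at least $10$.

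The closest earlier results of this kind have no speed limit. Camar-Eddine and Seppecher \cite{CS02,CS03} found the closures of the sets of static conducting and elastic media. Milton and Seppecher \cite{MS10} proposed to carry their program over to Maxwell's equations. They introduced, in a formal way, electromagnetic circuits made of materials with zero or infinite moduli, and characterized the responses of these circuits at a fixed frequency. Frequency dependent responses of such idealized circuits are studied in \cite{MS26}, and those of spring-mass networks are characterized in \cite{GMO}. Like these authors we pass through networks. We obtain a network of transmission lines by the separation and ``lurking isometry" argument of Agler \cite{Ag,AM}, and we make it reciprocal by a doubling familiar from network synthesis. We then build the network out of a Maxwell medium, using a classification of lossless junctions by means of differential forms. The example behind the second answer is modeled on the chained Bell inequalities \cite{BC}; it parallels the distinction between causal and localizable quantum operations \cite{BGNP}. Two limitations should be stated at the outset. The characterization is exact when speed is measured by the transport speed defined in \eqref{speed}, which lies between the front velocity and three times the front velocity. For the class of media that tend to the vacuum at high frequency, it is exact only up to a factor $2$ in the speed. Also, our media are highly anisotropic, and we do not bound their contrast or complexity.

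\section{Preliminaries}

Let $\Omega\subset\RR^3$ be a bounded, connected, smooth domain with outward unit normal $\nu$. We write $d(x,y)$ for the length of a shortest path from $x$ to $y$ in $\overline\Omega$. Measurements are made on $\Gamma$, a nonempty union of components of $\partial\Omega$. The other components, if any, are perfectly conducting, and so they hide whatever they enclose. Let $\CH$ be the space of square integrable tangential fields on $\Gamma$. We use the variable $s=-ik$, where $k$ is the wave number, and set $\CC_+=\{\re s>0\}$. Throughout, $\CK=[k_-,k_+]$ is an arbitrary band with $0<k_-<k_+$. The speed of light in vacuum is $1$.

A \emph{passive medium} is a pair
\[
\eps(x,s)=\eps_\infty(x)+\chi_e(x,s),\qquad \mu(x,s)=\mu_\infty(x)+\chi_m(x,s).
\]
Here $\eps_\infty,\mu_\infty$ are bounded, real, symmetric and uniformly positive definite. Each susceptibility $\chi$ is holomorphic from $\CC_+$ to $L^\infty(\Omega)^{3\times3}$, symmetric, real for real $s$, and satisfies $\re(s\chi)\ge0$. We denote by $\CP$ the class of passive media with $\eps_\infty,\mu_\infty\ge I$. It contains the media that tend to the vacuum at high frequency.

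Given an incoming wave $f\in\CH$ and $s\in\CC_+$, consider the problem
\begin{equation}\label{maxwell}
\begin{cases}
\nabla\times H=s\eps E,\qquad \nabla\times E=-s\mu H,\quad&\text{in }\Omega,\\
E_T+\nu\times H=2f,&\text{on }\Gamma,\\
E_T=0,&\text{on }\partial\Omega\setminus\Gamma,
\end{cases}
\end{equation}
where $E_T$ is the tangential trace. By a \emph{field} we mean a pair $E,H\in H(\mathrm{curl},\Omega)$ whose tangential traces on $\Gamma$ are in $\CH$, and with $E_T=0$ on $\partial\Omega\setminus\Gamma$. Every field satisfies Green's formula (cf. \cite{Monk})
\begin{equation}\label{green}
\int_\Omega \left(E\cdot\nabla\times H-H\cdot\nabla\times E\right)=\int_\Gamma E_T\cdot(\nu\times H).
\end{equation}
Eliminating $H$ from \eqref{maxwell} leads to the symmetric, coercive form
\[
\int_\Omega\left((s\mu)^{-1}\nabla\times E\cdot\nabla\times\varphi+s\eps E\cdot\varphi\right)+\int_\Gamma E_T\cdot\varphi_T,
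\]
so \eqref{maxwell} has a unique solution. The outgoing wave is $S(s)f=\frac12(E_T-\nu\times H)$. By \eqref{green} and the properties of this form,
\begin{equation}\label{axioms}
S \text{ is holomorphic in }\CC_+,\qquad \|S(s)\|\le1,\qquad S(s)\text{ is real and symmetric for }s>0.
\end{equation}
These conditions express causality in time, passivity and reciprocity. We call any function $S$ with values in the bounded operators on $\CH$ that satisfies \eqref{axioms} a \emph{response}. We say that $S_n\to S$ weakly (strongly) if $S_n(s)f\to S(s)f$ weakly (in norm) for all $s\in\CC_+$ and $f\in\CH$. The following classical facts will be used \cite{RR,AN}.

\begin{enumerate}
\item[(F1)] The boundary value $S(-ik)$ of a response exists as a strong limit for almost every $k$. Its values on $\CK$ determine $S$.
\item[(F2)] (Montel, Vitali.) Every sequence of responses has a subsequence that converges weakly to a response $S$, and along it $S_n(-ik)f\to S(-ik)f$ weakly in $L^2(\CK;\CH)$. If responses satisfy $S_n(s)f\to S(s)f$ in norm on a set with a limit point in $\CC_+$, then this holds locally uniformly in $\CC_+$.
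\item[(F3)] (Pick.) For $s_1,\dots,s_N>0$, the block matrices with entries
\[
\frac{s_a\chi(s_a)+s_b\chi(s_b)}{s_a+s_b}\qquad\text{and}\qquad\frac{I-S(s_a)S(s_b)}{s_a+s_b}
\]
are positive semidefinite.
\end{enumerate}

We say that a pair $(\eps,\mu)$ of positive definite matrices has \emph{transport speed at most $c$} if there are finitely many linear forms $\ell_j$ on $\RR^6$ and vectors $v_j\in\RR^3$, $|v_j|\le c$, such that for all $(E,H)\in\RR^6$
\begin{equation}\label{speed}
\sum_j\ell_j(E,H)^2\le\tfrac12\left(E\cdot\eps E+H\cdot\mu H\right),\qquad \sum_j\ell_j(E,H)^2\,v_j=E\times H.
\end{equation}
In words: the Poynting flux is produced by portions of the energy, each of which moves with speed at most $c$. The set of such pairs is convex, and it is preserved when $\eps$ or $\mu$ is increased. We denote by $\CM_c$ the class of passive media for which $(\eps_\infty,\mu_\infty)$ has transport speed at most $c$ almost everywhere.

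Let $e$ be the energy in \eqref{speed}, and let $c_f=\max|E\times H|/e$ be the front velocity. Clearly \eqref{speed} forces $c\ge c_f$. Conversely \eqref{speed} holds with $c=3c_f$: write the six nonnegative forms $\frac16\big(e\pm(E\times H)_i/c_f\big)$ as sums of squares, and give them the velocities $\pm3c_f\mathbf e_i$. We need two more precise statements.

\begin{lemma}\label{LEM speed}\mbox{}
\begin{enumerate}
\item[(i)] A pair of scalars $(\eps,\mu)$ has transport speed at most $2/\sqrt{\eps\mu}$. In particular $\CP\subset\CM_2$.
\item[(ii)] Let $\mathsf n>1/c$, and let $\Lambda$ be sufficiently large in terms of $\mathsf n$ and $c$. If each of $\eps,\mu$ has one eigenvalue at least $\mathsf n$ and the other two at least $\Lambda$, then $(\eps,\mu)$ has transport speed at most $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=\sum E_j\mathbf a_j$ and $H=\sum H_l\mathbf b_l$ in orthonormal eigenbases of $\eps$ and $\mu$. For $t>0$, the forms $(\sqrt t\,E_j\pm H_l/\sqrt t)/(2\sqrt c)$ with velocities $\pm c\,\mathbf a_j\times\mathbf b_l$ produce the flux $E_jH_l\,\mathbf a_j\times\mathbf b_l$. They use the energy $(tE_j^2+H_l^2/t)/(2c)$. For (i) take $\mathbf a_j=\mathbf b_j$ and $t=\sqrt{\eps/\mu}$, and sum over the six pairs $j\ne l$. For (ii) let the index $1$ correspond to the smallest eigenvalues, and put $t_1=(c\mathsf n-1)/2$. Take $t=t_1$ if $j=1<l$, $t=1/t_1$ if $l=1<j$, and $t=1$ otherwise.
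\end{proof}

The factor $2$ in (i) is familiar from the transmission line method for Maxwell's equations \cite{Jo}.

We now define the weights. Let $\Sigma=\diag(s_1,\dots,s_N)$, where $N\ge1$ and the numbers $s_a>0$ need not be distinct. For a real symmetric $N\times N$ matrix $M$ set $\CL M=\Sigma M+M\Sigma$. A Lipschitz function $M$ on $\overline\Omega$, with values in such matrices, is \emph{$c$-admissible} (for $\Sigma$) if
\begin{equation}\label{admissible}
v\cdot\nabla M\le\CL M\qquad\text{a.e. in }\Omega,\quad\text{for all }|v|\le c,
\end{equation}
in the sense of quadratic forms.

\begin{lemma}\label{LEM two point}
A bounded function $M$ is $c$-admissible if and only if
\begin{equation}\label{two point}
e^{-t\Sigma}M(y)e^{-t\Sigma}\le M(x)\qquad\text{whenever }d(x,y)\le ct.
\end{equation}
In this case $M\ge0$ and $\CL M\ge0$ everywhere.
\end{lemma}

\begin{proof}
Condition \eqref{admissible} is preserved by mollification in the interior of $\Omega$. It therefore implies that $e^{-t\Sigma}M(\gamma(t))e^{-t\Sigma}$ is nonincreasing along every curve $\gamma$ in $\Omega$ with $|\gamma'|\le c$, and \eqref{two point} follows by continuity. Conversely, \eqref{two point} and the same inequality with $x$ and $y$ exchanged show that $M$ is Lipschitz. Taking $y=x+tv$ and differentiating at $t=0$ gives \eqref{admissible}. The last assertions follow from \eqref{two point} as $t\to\infty$, and from \eqref{admissible} with $v=0$.
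\end{proof}

For real $f_1,\dots,f_N\in\CH$ define the weighted energy
\[
\CE_M(f_1,\dots,f_N)=\int_\Gamma\sum_{a,b=1}^N M_{ab}\,f_a\cdot f_b.
\]
We denote by $\CR_c$ the set of responses $S$ such that
\begin{equation}\label{main ineq}
\CE_M\big(S(s_1)f_1,\dots,S(s_N)f_N\big)\le\CE_M(f_1,\dots,f_N)
\end{equation}
for all $N$, all $\Sigma$, all $c$-admissible $M$ and all real $f_a$. The sets $\CR_c$ increase with $c$. Since $M\ge0$, the function $\CE_M$ is convex and continuous. Hence $\CR_c$ is convex and closed under weak convergence.

\section{Main Results}

We say that responses $S_n$ \emph{approximate $S$ on the band} $\CK$ if
\[
\int_\CK\|S_n(-ik)f-S(-ik)f\|^2\,dk\to0\qquad\text{for every }f\in\CH.
\]
Our first theorem identifies all the responses that can be approximated in this way.

\begin{theorem}\label{THM main}(Characterization of broadband responses)
Let $c>0$, and let $S$ be a response. The following are equivalent.
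\begin{enumerate}
\item[(i)] $S\in\CR_c$.
\item[(ii)] $S$ is approximated on $\CK$ by responses of media in $\CM_c$.
\item[(iii)] $S$ is the strong limit of responses of media in $\CM_c$ that are smooth, lossless and independent of frequency, and satisfy $\eps,\mu\ge c^{-1}I$.
\end{enumerate}
If these hold and each $S(s)f$ extends continuously to the points $s=-ik$, $k\in\CK$, then the approximation in (ii) can be made uniform in $k\in\CK$ for each $f$.
\end{theorem}

In particular, the set of attainable responses is convex and does not depend on the band. Next, let $\overline\CP$ denote the set of responses that are approximated on $\CK$ by responses of media in $\CP$.

\begin{theorem}\label{THM light}(Media limited by the speed of light)\mbox{}
\begin{enumerate}
\item[(i)] $\CR_1\subset\overline\CP\subset\CR_2$. For the first inclusion it suffices to use Drude-Lorentz media
\begin{equation}\label{DL}
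\eps=I+\frac{i\eta}{k}\,\eps_1(x)+\frac{k_0^2}{k_0^2-k^2-ik}\,\big(\eps_1(x)-I\big),
\end{equation}
where $\eta,k_0>0$, $\eps_1\ge I$ is smooth, and $\mu$ has the same form.
\item[(ii)] Let $L=\min_{x_0\in\overline\Omega}\max_{x\in\Gamma}d(x_0,x)$. For every response $S$, the delayed response $e^{-2Ls/c}S(s)$ belongs to $\CR_c$. Thus $e^{-2Ls}S(s)\in\overline\CP$, and in the absence of a speed limit every response can be approximated on $\CK$ by passive media.
\item[(iii)] Let $\Gamma=\partial\Omega$. Then $\CR_c\not\subset\overline\CP$ for $c>1$, and $\overline\CP\not\subset\CR_c$ for $c<2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{THM main} and parts (i) and (ii) of Theorem~\ref{THM light} are proven in Section~\ref{SECT synthesis}. Part (iii) is not used elsewhere, and its proof is in the Appendix.

The usual way to express that a response propagates with speed at most $c_0$ is the estimate
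\begin{equation}\label{causal}
\|1_AS(s)1_B\|\le e^{-\re s\;d(A,B)/c_0}\qquad\text{for all }s\in\CC_+\text{ and measurable }A,B\subset\Gamma.
\end{equation}
It says that a wave sent in through $B$ cannot emerge through $A$ before the time $d(A,B)/c_0$. One might expect \eqref{axioms} and \eqref{causal} to be the only constraints, at least after a fixed loss in the speed. This is false.

\begin{theorem}\label{THM bell}(Passivity, reciprocity and causality do not suffice)
For every $\Omega$ and $\Gamma$, and for all $0<c_0<c<\infty$, there is a response that satisfies \eqref{causal} and does not belong to $\CR_c$. In particular, there is a response that satisfies \eqref{causal} with $c_0=1$ and is not approximated on any band by media in $\CP$.
\end{theorem}

This is proven in Section~\ref{SECT ineq}. We turn to cloaking. Let $\Omega=\mathcal O\setminus\overline D$ and $\Gamma=\partial\mathcal O$, where $\overline D\subset\mathcal O$ is the region to be hidden. Let $S_0$ be the response of a homogeneous host, with scalar parameters $\eps_0,\mu_0>0$, that fills all of $\mathcal O$. Fix probing waves $f_1,f_2,\dots$ with dense span in $\CH$ and $\sum\|f_j\|^2<\infty$. The \emph{visibility} of a cloak with response $S$ is
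\[
\CV(S)=\sum_j\int_\CK\|S(-ik)f_j-S_0(-ik)f_j\|^2\,dk.
\]

\begin{theorem}\label{THM cloak}(Optimal broadband approximate cloaking)\mbox{}
\begin{enumerate}
\item[(i)] The convex problem $v(c)=\min\{\CV(S):S\in\CR_c\}$ has a unique minimizer, and $v(c)$ equals the infimum of the visibility over all cloaks in $\CM_c$. It vanishes if and only if $S_0$ satisfies \eqref{main ineq} for all weights that are $c$-admissible in $\Omega$. The infimum of the visibility over all cloaks in $\CP$ lies between $v(2)$ and $v(1)$.
\item[(ii)] If $\mathcal O$ is a ball and $c\ge10/\sqrt{\eps_0\mu_0}$, then $v(c)=0$ for every $D$ and every band. In particular, if $\sqrt{\eps_0\mu_0}\ge10$, then cloaks of the form \eqref{DL} achieve arbitrarily small visibility.
\end{enumerate}
\end{theorem}

\begin{remark}
\normalfont By (i), whenever approximate cloaking within $\CM_c$ is impossible, a single weight and finitely many experiments certify this. In (ii) the speed is bounded independently of the accuracy and of the thickness of the cloak, in contrast with regularized transformation cloaks. We do not claim that the number $10$ is optimal.
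\end{remark}

\section{The weighted energy inequalities}\label{SECT ineq}

\subsection{Necessity}

\begin{lemma}\label{LEM necessity}
The response of every medium in $\CM_c$ belongs to $\CR_c$.
\end{lemma}

\begin{proof}
Let $U_a=(E_a,H_a)$ be the real solution of \eqref{maxwell} with data $s_a,f_a$, and let $g_a=S(s_a)f_a$. On $\Gamma$ we have $(E_a)_T=f_a+g_a$ and $\nu\times H_a=f_a-g_a$. Apply \eqref{green} to $M_{ab}E_a$ and $H_b$, and sum over $a,b$. Since $M$ is symmetric, we obtain
\begin{equation}\label{identity}
\begin{split}
\CE_M(f)-\CE_M(g)=\int_\Omega\sum_{a,b}\Big[&M_{ab}\big(s_bE_a\cdot\eps(s_b)E_b+s_aH_b\cdot\mu(s_a)H_a\big)\\
&-\nabla M_{ab}\cdot(E_a\times H_b)\Big].
\end{split}
\end{equation}
We show that the integrand is nonnegative. Note that $(\CL M)_{ab}=(s_a+s_b)M_{ab}$. By the symmetry of $M$ and $\eps$,
\[
\sum_{a,b}M_{ab}\,s_bE_a\cdot\eps(s_b)E_b=\frac12\sum_{a,b}(\CL M)_{ab}\,E_a\cdot\Big(\eps_\infty+\frac{s_a\chi_e(s_a)+s_b\chi_e(s_b)}{s_a+s_b}\Big)E_b.
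\]
The trace of a product of two positive semidefinite matrices is nonnegative. Hence, by (F3), omitting the fraction does not increase this expression. The magnetic term is treated in the same way. For the same reason, the first relation in \eqref{speed} gives
\[
\frac12\sum_{a,b}(\CL M)_{ab}\left(E_a\cdot\eps_\infty E_b+H_a\cdot\mu_\infty H_b\right)\ge\sum_j w_j^T(\CL M)w_j,\qquad w_j=\big(\ell_j(U_a)\big)_{a=1}^N.
\]
The second relation in \eqref{speed}, after polarization, gives
\[
\sum_{a,b}\nabla M_{ab}\cdot(E_a\times H_b)=\sum_jw_j^T(v_j\cdot\nabla M)w_j.
\]
The conclusion now follows from \eqref{admissible}.
\end{proof}

\subsection{A twisted ring of ports: Proof of Theorem~\ref{THM bell}}

We use cylindrical coordinates about a normal line to $\Gamma$, with angle $\vartheta$. For a small fixed $R$, the cylinder of radius $R$ meets $\Gamma$ in a smooth closed curve near the foot of this line. Let $n$ be a large even number, and let $x_j$, $j\in\mathbb Z$, be the point of this curve with angle $\vartheta_j=2\pi j/n$. For $1\le j\le n$ choose a real unit vector $b_j\in\CH$ supported in $\{|x-x_j|\le R/n\}$. These supports are disjoint. Extend the definition by $b_{j+n}=-b_j$, and define
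\[
Ab_j=\tfrac12(b_{j-1}+b_{j+1}),\qquad A=0\ \text{ on }\{b_1,\dots,b_n\}^\perp.
\]
The operator $A$ is real and symmetric. Its eigenvalues on the span of the $b_j$ are $\cos((2l+1)\pi/n)$, $0\le l<n$. As $n$ is even, $\|A\|=\cos(\pi/n)$. Choose $T=O(1/n)$ so that $d(x,y)\le c_0T$ whenever $x$ and $y$ lie in the supports of consecutive $b_j$. Then
\[
S(s)=\lambda e^{-sT}A,\qquad\lambda=1/\cos(\pi/n)>1,
\]
is a response, and it satisfies \eqref{causal}. Fix $n$ so large that $R/n+6cT<R/2$, and that $b_{j\pm1}$ are supported in $\{|x-x_j|<R/2\}$. We assume that $S\in\CR_c$, and deduce that $\lambda\le1$.

The idea is that within the time $3T$ no signal can go around the ring, so that a weight can undo the change of sign. Let $\varphi$ be a smooth function on $\RR^3$, equal to $1$ for $|x|\le R/2$ and to $0$ for $|x|\ge3R/4$. Set
\[
u_j(x)=\varphi(x-x_j)\,\operatorname{sgn}\cos\frac{\vartheta-\vartheta_j}{2},\qquad u=(u_1,\dots,u_n)^T.
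\]
For each local branch of $\vartheta$ the function $u$ is smooth. It vanishes near the axis, and a change of branch multiplies it by $\pm1$. Thus $uu^T$ is smooth and single valued. For $\kappa,\Lambda>0$ define
\[
m(x,t)=\beta(t)\Big[uu^T+\kappa(3T-t)I+\Lambda\diag(\pi_1,\dots,\pi_n)\Big],\qquad\pi_j=\big(|x-x_j|-R/n-2ct\big)_+,
\]
where $\beta$ is smooth and nonincreasing, $\beta=1$ for $t\le2T$, and $\beta=0$ for $t\ge3T$.

Let $\mathcal D=\partial_t+v\cdot\nabla$ with $|v|\le c$. We claim that $\mathcal Dm\le0$ almost everywhere if $\Lambda$ is large in terms of $\kappa$. We have $\mathcal D\pi_j\le0$. If $t\le3T$ and $\nabla u_j(x)\ne0$, then $\pi_j>0$, and so $\mathcal D\pi_j\le-c$. Moreover, for $w\in\RR^n$,
\[
w^T\mathcal D(uu^T)w=2(u\cdot w)(\mathcal Du\cdot w)\le\kappa|w|^2+C_\kappa\sum_{j:\,\nabla u_j(x)\ne0}w_j^2.
\]
For $\Lambda\ge C_\kappa/c$ and $t\le3T$, the bracket in the definition of $m$ therefore has nonpositive $\mathcal D$-derivative. It is also positive semidefinite there, and $\beta'\le0$. This proves the claim.

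Now let $\phi(t)=\sum_i\alpha_ie^{\sigma_it}$ be a finite real sum with $\sigma_i\ge1$. We use the indices $a=(j,i)$, and set
\[
s_{(j,i)}=\sigma_i,\qquad f_{(j,i)}=\alpha_ib_j,\qquad M_{(j,i),(l,i')}(x)=\int_\RR m_{jl}(x,t)\,e^{(\sigma_i+\sigma_{i'})t}\,dt.
\]
After an integration by parts, $\CL M-v\cdot\nabla M$ is given by the same formula with $-\mathcal Dm$ in place of $m$. Hence $M$ is $c$-admissible, and \eqref{main ineq} reads
\begin{equation}\label{time domain}
\lambda^2\int_\RR\phi(t-T)^2\int_\Gamma\sum_{j,l=1}^nm_{jl}\,Ab_j\cdot Ab_l\;dt\le\int_\RR\phi(t)^2\int_\Gamma\sum_{j=1}^nm_{jj}|b_j|^2\;dt.
\end{equation}
By the uniqueness theorem for the Laplace transform, the sums $\phi$ are dense in the space $L^2\big((-\infty,3T);(1+|t|)dt\big)$. Both sides of \eqref{time domain} are continuous in this norm, so we may take $\phi=1_{[0,T]}$. For $t\ge0$ the function $\pi_j$ vanishes on the support of $b_j$, and so the right side is at most $nT(1+3\kappa T)$. For $T\le t\le2T$ we have $m\ge uu^T$. Since $u_{j+n}=-u_j$ and $b_{j+n}=-b_j$, on the support of $b_l$ we get
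\[
\sum_{j=1}^nu_j\,Ab_j=\tfrac12(u_{l-1}+u_{l+1})\,b_l=\pm b_l.
\]
The left side is therefore at least $\lambda^2nT$. Letting $\kappa\to0$ gives $\lambda\le1$, a contradiction.

Finally, take $c_0=1$ and $c=2$. The last assertion of the theorem then follows from the inclusion $\overline\CP\subset\CR_2$ of Theorem~\ref{THM light}. \qed

\section{The synthesis of a medium}\label{SECT synthesis}

In this section we construct media with a prescribed response. We first replace the boundary by finitely many ports, next connect the ports by a network of transmission lines, and finally build the network out of a Maxwell medium. Vector fields and $1$-forms are identified by means of the Euclidean metric.

\subsection{Reduction to finitely many ports}\label{SECT ports}

Let $S\in\CR_{c'}$ with $c'<c$, and let $\sigma_1,\dots,\sigma_q\in[1,2]$ be distinct. Up to a null set, $\Gamma$ is a finite disjoint union of open sets, each relatively compact in the range of an isothermal chart $\psi$. We orient the charts so that $(\partial_1\psi,\partial_2\psi,-\nu)$ is positive. We take them so small, and scale them so, that the conformal factors are close to $1$. The charts are fixed from now on.

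Let $Q=(-\frac12,\frac12)^2$, and let $\rho>0$ be small. The \emph{patches} are those sets $P=\psi(y_P+\rho Q)$, $y_P\in\rho\mathbb Z^2$, that lie in the open set belonging to $\psi$. On $P$ we use $y\in Q$ as coordinates. By conformal invariance, the fields $1_P\,dy_1$ and $1_P\,dy_2$, taken over all patches, are orthonormal in $\CH$. We list them as $b_1,\dots,b_n$, and call the indices $p=1,\dots,n$ \emph{ports}. Each patch thus has two ports. The isometry $\Phi w=\sum_pw_pb_p$ satisfies $\Phi\Phi^*\to I$ strongly as $\rho\to0$.

The network will lie in the smooth connected domain $G=\{x\in\Omega:\operatorname{dist}(x,\Gamma)>\rho\}$, whose path metric we denote by $d_G$. To both ports of $P$ we assign the point $x_p=x_P=\psi(y_P)-\rho\nu\in\partial G$. Pushing along the normals in a fixed collar of $\Gamma$ gives a diffeomorphism $F:\overline\Omega\to\overline G$, with $F(x)=x-\rho\nu$ on $\Gamma$ and $|DF|\le1+C\rho$. We assume that $1+C\rho\le c/c'$. Choose $t_0=O(\rho)$ so that $d_G(F(x),x_P)\le ct_0$ for $x\in P$, and define the symmetric contractions
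\begin{equation}\label{T}
T_i=(1-\rho)e^{-2t_0\sigma_i}\,\Phi^*S(\sigma_i)\Phi,\qquad i=1,\dots,q.
\end{equation}
We consider $N=qn$ experiments, indexed by $a=(i,p')$: a unit wave enters at port $p'$ with $s_a=\sigma_i$. This fixes $\Sigma$. The incoming and the desired outgoing amplitudes at port $p$, in all the experiments, form the vectors $\xi_p,\zeta_p\in\RR^N$ given by
\[
(\xi_p)_{(i,p')}=\delta_{pp'},\qquad(\zeta_p)_{(i,p')}=(T_i)_{pp'}.
\]
We claim that every weight $M$ that is $c$-admissible in $G$ satisfies
\begin{equation}\label{port ineq}
\sum_p\zeta_p^TM(x_p)\zeta_p\le(1-\rho)^2\sum_p\xi_p^TM(x_p)\xi_p.
\end{equation}
Indeed, $\widetilde M=M\circ F$ is $c'$-admissible in $\Omega$. With $Z_0=e^{-t_0\Sigma}$, Lemma~\ref{LEM two point} gives
\[
Z_0\widetilde M(x)Z_0\le M(x_P),\qquad Z_0M(x_P)Z_0\le\widetilde M(x),\qquad x\in P.
\]
Take $f_{(i,p')}=e^{-t_0\sigma_i}b_{p'}$ and $g_a=S(s_a)f_a$. The first of these inequalities yields $\CE_{\widetilde M}(f)\le\sum_p\xi_p^TM(x_p)\xi_p$. The vector $(\langle g_a,b_p\rangle)_a$ equals $(1-\rho)^{-1}Z_0^{-1}\zeta_p$. Hence the second inequality, together with Bessel's inequality on each patch, yields $\CE_{\widetilde M}(g)\ge(1-\rho)^{-2}\sum_p\zeta_p^TM(x_p)\zeta_p$. Now \eqref{port ineq} follows from \eqref{main ineq}.

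\subsection{Proof of Theorems~\ref{THM main} and \ref{THM light}}

The construction rests on two lemmata, which we state in the notation of Section~\ref{SECT ports}. They are proven in Sections~\ref{SECT network} and \ref{SECT medium}. In the first one, $V_\ell$ and $J_\ell$ are the voltages and currents on a line in the $N$ experiments, as functions of travel time.

\begin{lemma}\label{LEM network}
There are a number $\tau>0$, a finite set of nodes $X\subset G\cup\{x_1,\dots,x_n\}$ containing every $x_p$, and a finite set of oriented lines, with the following properties. Each line $\ell$ goes from a node $x$ to a node $y$, possibly equal to $x$, with $d_G(x,y)<c\tau$. It carries functions $V_\ell,J_\ell:[0,\tau]\to\RR^N$ such that
\begin{equation}\label{telegraph}
V_\ell'=-\Sigma J_\ell,\qquad J_\ell'=-\Sigma V_\ell.
\end{equation}
At each node $x$ the following identity of $N\times N$ matrices holds:
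\begin{equation}\label{node}
\sum_{\ell\text{ from }x}V_\ell(0)J_\ell(0)^T-\sum_{\ell\text{ to }x}V_\ell(\tau)J_\ell(\tau)^T=\sum_{p:\,x_p=x}(\xi_p+\zeta_p)(\xi_p-\zeta_p)^T.
\end{equation}
\end{lemma}

\begin{lemma}\label{LEM medium}
Given such a network, there is a smooth, lossless, frequency independent medium in $\CM_c$, with $\eps,\mu\ge c^{-1}I$, whose response $\widetilde S$ satisfies
\[
\|\widetilde S(\sigma_i)\Phi-\Phi T_i\|\le C\sqrt\rho,\qquad i=1,\dots,q.
\]
The constant $C$ depends only on $\Omega$, the charts and $c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM main}]
(i)$\Rightarrow$(iii). For $\lambda>1$ the response $S(\lambda s)$ belongs to $\CR_{c/\lambda}$, by \eqref{admissible}, and it tends strongly to $S$ as $\lambda\to1$. By (F2) and the separability of $\CH$, strong convergence of responses is metrizable. We may therefore assume that $S\in\CR_{c'}$ with $c'<c$. Take $\sigma_i=1+1/i$, and apply the two lemmata with $\rho\to0$ and $q\to\infty$. With $\Pi=\Phi\Phi^*$, formula \eqref{T} gives, for fixed $i$ and $f$,
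\[
\|\widetilde S(\sigma_i)f-S(\sigma_i)f\|\le\|f-\Pi f\|+C\sqrt\rho\,\|f\|+\|\Pi S(\sigma_i)\Pi f-S(\sigma_i)f\|\to0.
\]
By (F2), $\widetilde S\to S$ strongly.

(iii)$\Rightarrow$(ii). Let $(\eps_n,\mu_n)$ be the media in (iii), with responses $S_n$. For $\eta>0$ the medium $(1+\eta/s)(\eps_n,\mu_n)$ belongs to $\CM_c$, and its response is $S_n(s+\eta)$. By (F2), $S_n(\eta-ik)f\to S(\eta-ik)f$ uniformly on $\CK$ as $n\to\infty$. By (F1) and dominated convergence, $S(\eta-ik)f\to S(-ik)f$ in $L^2(\CK;\CH)$ as $\eta\to0$. Under the continuity assumption this last convergence is uniform. A diagonal argument over a countable dense set of $f$ gives (ii), as well as the last assertion of the theorem.

(ii)$\Rightarrow$(i). A subsequence of the approximating responses converges weakly to a response $S'$. By Lemma~\ref{LEM necessity}, and since $\CR_c$ is weakly closed, $S'\in\CR_c$. By (F2) the boundary values of $S'$ and $S$ agree on $\CK$, and so $S=S'$ by (F1).
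\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM light} (i) and (ii)]
Since $\CP\subset\CM_2$, Theorem~\ref{THM main} gives $\overline\CP\subset\CR_2$. For $c=1$, the media $(1+\eta/s)(\eps_n,\mu_n)$ used above belong to $\CP$, and so $\CR_1\subset\overline\CP$. These media are the limits of the media \eqref{DL} as $k_0\to\infty$, uniformly in $x$ and in $k\in\CK$. For fixed $\eta$, the form associated with \eqref{maxwell} is uniformly coercive up to $s=-ik$. Hence the responses converge in norm, uniformly on $\CK$. This proves (i).

For (ii), let $M$ be $c$-admissible, let $x_0$ realize $L$, and put $Z=e^{-L\Sigma/c}$ and $M_0=ZM(x_0)Z$. By Lemma~\ref{LEM two point}, $Z^2MZ^2\le M_0\le M$ on $\Gamma$, and $\CL M_0\ge0$. With $g_a=S(s_a)f_a$, (F3) gives
\[
\CE_{M_0}(f)-\CE_{M_0}(g)=\sum_{a,b}(\CL M_0)_{ab}\,\frac{\langle f_a,f_b\rangle-\langle g_a,g_b\rangle}{s_a+s_b}\ge0.
\]
Thus $\CE_{Z^2MZ^2}(g)\le\CE_M(f)$, which is \eqref{main ineq} for the delayed response. The other assertions follow by taking $c=1$ and by letting $c\to\infty$.
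\end{proof}

\subsection{Networks of transmission lines: Proof of Lemma~\ref{LEM network}}\label{SECT network}

For small $\tau>0$ choose a finite set $X\subset G\cup\{x_1,\dots,x_n\}$ that contains every $x_p$ and is $\tau^2$-dense in $(\overline G,d_G)$. Write $x\sim y$ if $d_G(x,y)<c\tau$; in particular $x\sim x$. Let $Z=e^{-\tau\Sigma}$. A \emph{discrete weight} is a function $M$ from $X$ to the real symmetric $N\times N$ matrices, such that $ZM(y)Z\le M(x)$ whenever $x\sim y$. Iterating this with $y=x$ shows that $M\ge0$.

\medskip\noindent\emph{Step 1: if $\tau$ is small enough, every discrete weight satisfies}
\begin{equation}\label{discrete ineq}
\sum_p\zeta_p^TM(x_p)\zeta_p\le\sum_p\xi_p^TM(x_p)\xi_p.
\end{equation}
Suppose not. Then there are discrete weights $M_\tau$, with $\tau\to0$, that violate \eqref{discrete ineq}. We normalize them by $\max\tr M_\tau=1$. Subdividing a shortest path, and moving the points of subdivision to nearby nodes, we find that
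\[
Z^jM_\tau(y)Z^j\le M_\tau(x)\qquad\text{whenever }d_G(x,y)\le j(c\tau-3\tau^2).
\]
In particular $|M_\tau(x)-M_\tau(y)|\le C(d_G(x,y)+\tau)$. Extend $M_\tau$ to $\overline G$ by its value at a nearest node. By the Arzel\`a-Ascoli argument, a subsequence converges uniformly to a continuous function $M$ with $\max\tr M=1$. This function satisfies \eqref{two point} in $G$, and so it is $c$-admissible. It satisfies both \eqref{port ineq} and the reverse of \eqref{discrete ineq}. Hence $\xi_p^TM(x_p)\xi_p=0$ for every $p$. By \eqref{two point}, $M(y)e^{-t\Sigma}\xi_p=0$ for all $y$, all $p$ and all large $t$. As the $\sigma_i$ are distinct, the vectors $e^{-t\Sigma}\xi_p$ span $\RR^N$. Thus $M=0$, a contradiction. We now fix $\tau$.

\medskip\noindent\emph{Step 2: separation.} Consider the convex cone of all families
\[
\Big(\sum_{y\sim x}\left(Y_{xy}-ZY_{yx}Z\right)\Big)_{x\in X},
\]
where a positive semidefinite $N\times N$ matrix $Y_{xy}$ is chosen for each ordered pair $x\sim y$. The trace pairing of such a family with a function $M$ on $X$ is
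\[
\sum_{x\sim y}\tr\big[Y_{xy}\big(M(x)-ZM(y)Z\big)\big].
\]
Taking $M=I$ and using $Z^2<I$, we see that the family controls all the $Y_{xy}$. Hence the cone is closed. The same formula shows that its dual cone is the set of discrete weights. By \eqref{discrete ineq} and the bipolar theorem, there are real $N\times N$ matrices $W_{xy}$, with $Y_{xy}=W_{xy}^TW_{xy}$, such that for every $x\in X$
\begin{equation}\label{gram}
\sum_{p:\,x_p=x}\xi_p\xi_p^T+\sum_{y\sim x}(W_{yx}Z)^T(W_{yx}Z)=\sum_{p:\,x_p=x}\zeta_p\zeta_p^T+\sum_{y\sim x}W_{xy}^TW_{xy}.
\end{equation}
Let $A_x$ be the matrix obtained by stacking the rows $\xi_p^T$ ($x_p=x$) and the blocks $W_{yx}Z$ ($y\sim x$). Let $B_x$ be obtained in the same order from the rows $\zeta_p^T$ and the blocks $W_{xy}$. Then \eqref{gram} says that $A_x^TA_x=B_x^TB_x$. Hence $B_x=U_xA_x$ for some real orthogonal matrix $U_x$.

\medskip\noindent\emph{Step 3: reciprocity.} Write $\bigoplus_xU_x$ as a block matrix $(U_{jl})_{j,l=1}^2$. The first block of coordinates consists of the ports, and the second of one copy of $\RR^N$ for each ordered pair $x\sim y$. Let $\Theta$ be the symmetric permutation that exchanges the copies $(x,y)$ and $(y,x)$. Column $(i,p)$ of the relations $B_x=U_xA_x$ reads
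\[
T_i\mathbf e_p=U_{11}\mathbf e_p+zU_{12}\Theta w,\qquad w=U_{21}\mathbf e_p+zU_{22}\Theta w,\qquad z=e^{-\tau\sigma_i}<1,
\]
where $w$ collects the columns $(i,p)$ of the $W_{xy}$. Therefore
\[
T_i=U_{11}+zU_{12}\Theta(I-zU_{22}\Theta)^{-1}U_{21}.
\]
Since $T_i$ is symmetric, transposition gives
\[
T_i=U_{11}^T+zU_{21}^T\Theta(I-zU_{22}^T\Theta)^{-1}U_{12}^T.
\]
This is the same formula for the matrices $U_x^T$. Let the vectors $(I-zU_{22}^T\Theta)^{-1}U_{12}^T\mathbf e_p$ define the columns $(i,p)$ of matrices $\widehat W_{xy}$. Form $\widehat A_x$ and $\widehat B_x$ from these as before, with the same rows $\xi_p^T$ and $\zeta_p^T$. Then $\widehat B_x=U_x^T\widehat A_x$. Consequently $\widehat A_x^T\widehat A_x=\widehat B_x^T\widehat B_x$ and $\widehat A_x^TB_x=\widehat B_x^TA_x$. Together with $A_x^TA_x=B_x^TB_x$, this yields
\begin{equation}\label{doubled}
(B_x+\widehat A_x)^T(B_x-\widehat A_x)-(A_x+\widehat B_x)^T(A_x-\widehat B_x)=0.
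\end{equation}
For each ordered pair $x\sim y$ and each $j\le N$ we introduce a line $\ell$ from $x$ to $y$. With $w^T$ the $j$-th row of $W_{xy}$, and $\widehat w^T$ the $j$-th row of $\widehat W_{yx}$, we set
\[
V_\ell(t)=\frac{e^{-t\Sigma}w+e^{-(\tau-t)\Sigma}\widehat w}{\sqrt2},\qquad J_\ell(t)=\frac{e^{-t\Sigma}w-e^{-(\tau-t)\Sigma}\widehat w}{\sqrt2}.
\]
These functions satisfy \eqref{telegraph}. Expand the two products in \eqref{doubled} as sums over rows. The rows of the blocks contribute twice the left side of \eqref{node}, and the rows of the ports contribute $-2$ times its right side. This proves \eqref{node}. \qed

\subsection{Ideal junctions}

By a \emph{pair} $(\omega,\eta)$ we mean two smooth $\RR^N$-valued $1$-forms. They will be the electric and magnetic fields in the $N$ experiments. A pair on a three-dimensional region is \emph{ideal} if
\begin{equation}\label{ideal}
\omega_a\wedge d\eta_b=0,\qquad\eta_b\wedge d\omega_a=0\qquad\text{for all }a,b.
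\end{equation}
In vector notation, $E_a\cdot\nabla\times H_b=H_b\cdot\nabla\times E_a=0$. This property is invariant under diffeomorphisms. Every pull-back of a pair from a surface is ideal, because a surface carries no nonzero $3$-form.

We call two compactly supported pairs on $Q$ \emph{equivalent}, and write $\simeq$, if there is a compactly supported ideal pair on $Q\times[0,1]$ that equals the first near $z=0$ and the second near $z=1$. Stacking and reflecting cubes shows that this is an equivalence relation. It includes the following moves, and those obtained by exchanging the roles of $\omega$ and $\eta$.
\begin{enumerate}
\item[(a)] Replace $\omega$ by $\omega+d\phi$, where $\phi\in C_c^\infty(Q;\RR^N)$ vanishes wherever $d\eta\ne0$.
\item[(b)] Replace $\omega$ by $\omega+\gamma$, where $\gamma$ is compactly supported and $\gamma_a\wedge\eta_b=0$ for all $a,b$. In particular, $\omega$ may be changed freely where $\eta=0$.
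\item[(c)] Pull back the pair by the end map of a compactly supported isotopy of $Q$.
\end{enumerate}
To see this, let $\theta(z)$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For (a) use the pair $(\omega+d(\theta\phi),\eta)$, for (b) use $(\omega+\theta\gamma,\eta)$, and for (c) use the pull-back by the isotopy at time $\theta(z)$. In each case \eqref{ideal} is immediate.

Given $V,J\in\RR^N$, a \emph{crossing} $[V,J]$ in an open rectangle $I_1\times I_2\subset Q$ is a pair $(V\omega_0,J\eta_0)$, where
\begin{equation}\label{crossing}
\omega_0=h_1(y_1)\chi_2(y_2)\,dy_1,\qquad\eta_0=\chi_1(y_1)h_2(y_2)\,dy_2.
\end{equation}
Here $h_j,\chi_j\in C_c^\infty(I_j)$, $\int h_j=1$, and $\chi_j=1$ on an open interval containing the support of $h_j$. A \emph{union of crossings} is the sum of finitely many crossings in disjoint rectangles. Its \emph{flux} is the matrix $\sum VJ^T$. The zero pair is the empty union.

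\begin{lemma}\label{LEM junction}\mbox{}
\begin{enumerate}
\item[(i)] Two unions of crossings with the same flux are equivalent.
\item[(ii)] For every integer $m\ge3$ there are smooth, compactly supported scalar $1$-forms $\omega^1,\omega^2,\eta^1,\eta^2$ on $Q$ with the following properties. They are bounded by an absolute constant. At distance more than $1/m$ from $\partial Q$ they equal $dy_1,dy_2,dy_2,-dy_1$, respectively. For all $V_1,V_2,J_1,J_2\in\RR^N$, the pair
\begin{equation}\label{patch pair}
\big(V_1\omega^1+V_2\omega^2,\ J_1\eta^1+J_2\eta^2\big)
\end{equation}
is equivalent to a union of crossings with flux $V_1J_1^T+V_2J_2^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first work inside one rectangle, so that the other crossings are not affected. Consider the slightly more general pair $\omega=h(y_1)\chi_2(y_2)dy_1$, $\eta=J\eta_0$, where $h$ is $\RR^N$-valued and supported in an open interval on which $\chi_1=1$. By (b), its class does not depend on the choice of the cut-off functions $\chi_1,\chi_2$. Let $\widetilde h$ be supported in the same interval, with $\int\widetilde h=\int h$. The function
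\[
\phi=\chi_2(y_2)\int_{-\infty}^{y_1}(\widetilde h-h)
\]
is allowed in (a). The form $\omega+d\phi$ differs from $\widetilde h\chi_2\,dy_1$ only where $\chi_2'\ne0$, and $\eta=0$ there. So by (a) and (b) we may replace $h$ by $\widetilde h$. The same holds with the roles of $\omega$ and $\eta$ exchanged.

This has two consequences. First, each crossing can be shrunk into an arbitrarily small square, and the small squares can be translated to any other positions by (c). Thus the class of a union depends only on the list of its symbols $[V,J]$. Secondly, take $\widetilde h$ to be a sum of two separated bumps with integrals $V$ and $V'$, and use (b) to cut $\chi_1$ between them. This gives
\[
[V+V',J]\simeq[V,J]\cup[V',J],\qquad\text{and likewise}\qquad[V,J+J']\simeq[V,J]\cup[V,J'].
\]
Also $[0,J]\simeq[V,0]\simeq0$, by (b).

Next, for an invertible real $2\times2$ matrix $g$ consider the pair
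\begin{equation}\label{shear}
\big(V(g_{11}\omega_0+g_{12}\eta_0),\ J(g_{21}\omega_0+g_{22}\eta_0)\big).
\end{equation}
Adding a multiple of one row of $g$ to the other is a move of type (b). Such operations generate $SL_2(\RR)$, so the class of \eqref{shear} depends on $g$ only through $\det g$. In particular $[\lambda V,J]\simeq[V,\lambda J]$ for all real $\lambda$. With these rules, any union of crossings with flux $Y$ can be reduced to the union of the crossings $[Y_{ab}\mathbf e_a,\mathbf e_b]$, $1\le a,b\le N$. This proves (i).

(ii) Divide $[-\frac12,\frac12]$ into $m$ equal intervals, and divide each of them into five equal parts. Let $\mathsf A$ be the union of the closed second parts, and $\mathsf B$ the union of the closed fourth parts. Let $\alpha$ and $\beta$ be smooth nondecreasing functions that start from the value $-\frac12$. We require that $\alpha'$ is supported in $\mathsf A$, that $\beta'$ is supported in $\mathsf B$, that each function rises by $1/m$ on each of its $m$ parts, and that $\alpha',\beta'\le10$. Then $|\alpha(t)-t|,|\beta(t)-t|\le1/m$.

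Choose cut-off functions $\chi,\theta\in C_c^\infty(Q;[0,1])$ as follows. The function $\chi$ equals $1$ at distance at least $1/(10m)$ from $\partial Q$. The function $\theta$ equals $0$ at distance at most $1/(2m)$, equals $1$ at distance at least $1/m$, and satisfies $|\nabla\theta|\le Cm$. Define
\[
\phi_j=\alpha(y_j)+\theta(y)\big(y_j-\alpha(y_j)\big),\qquad\psi_j=\beta(y_j)+\theta(y)\big(y_j-\beta(y_j)\big),
\]
\[
\omega^1=\chi\,d\phi_1,\qquad\omega^2=\chi\,d\phi_2,\qquad\eta^1=\chi\,d\psi_2,\qquad\eta^2=-\chi\,d\psi_1.
\]
These forms have the first two properties. They are closed on the support of $\theta$. By (a), we may therefore replace $\phi_j$ by $\alpha(y_j)$ and $\psi_j$ by $\beta(y_j)$ in \eqref{patch pair}. The two members of the resulting pair are simultaneously nonzero only on $(\mathsf A\times\mathsf B)\cup(\mathsf B\times\mathsf A)$, where $\chi=1$.

Let $\chi_{\mathsf A}$ and $\chi_{\mathsf B}$ be cut-off functions equal to $1$ near $\mathsf A$ and $\mathsf B$, and supported in their $1/(20m)$-neighborhoods. Two moves of type (b) lead to the pair
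\begin{align*}
\omega&=V_1\,\alpha'(y_1)\chi_{\mathsf B}(y_2)\,dy_1+V_2\,\chi_{\mathsf B}(y_1)\alpha'(y_2)\,dy_2,\\
\eta&=J_1\,\chi_{\mathsf A}(y_1)\beta'(y_2)\,dy_2-J_2\,\beta'(y_1)\chi_{\mathsf A}(y_2)\,dy_1.
\end{align*}
It is supported in $2m^2$ disjoint rectangles. In the $m^2$ rectangles around $\mathsf A\times\mathsf B$ it is a crossing $[V_1/m,J_1/m]$. In the others it has the form \eqref{shear}, with $V=V_2/m$, $J=J_2/m$ and $g=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and so it is equivalent to a crossing $[V_2/m,J_2/m]$. The total flux is $V_1J_1^T+V_2J_2^T$.
\end{proof}

\subsection{From networks to media: Proof of Lemma~\ref{LEM medium}}\label{SECT medium}

We first construct $N$ fields $(E_a,H_a)$, and then choose a medium in which they nearly solve Maxwell's equations. This suffices because of the following estimate.

\begin{lemma}\label{LEM residual}
Let $\widetilde S$ be the response of a frequency independent medium $(\eps,\mu)$, and let $s>0$. For a real field $(E,H)$ put $f=\frac12(E_T+\nu\times H)$, $g=\frac12(E_T-\nu\times H)$ and
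\[
R_1=\nabla\times H-s\eps E,\qquad R_2=\nabla\times E+s\mu H.
\]
Then
\begin{equation}\label{residual}
\|g-\widetilde S(s)f\|^2\le\frac1{4s}\int_\Omega\left(R_1\cdot\eps^{-1}R_1+R_2\cdot\mu^{-1}R_2\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $(e,h)$ be the difference between $(E,H)$ and the solution of \eqref{maxwell}. Its incoming wave is $0$, and its outgoing wave is $g-\widetilde S(s)f$. By \eqref{green},
\[
-\|g-\widetilde S(s)f\|^2=\int_\Omega\left(s\,e\cdot\eps e+e\cdot R_1+s\,h\cdot\mu h-h\cdot R_2\right).
\]
Completing the squares gives \eqref{residual}.
\end{proof}

Take $m=\lceil1/\rho\rceil$ in Lemma~\ref{LEM junction}. The network is now fixed. We use four more parameters, chosen in this order: a small $\kappa$, a small $r$, a small $\delta$, and a large $\Lambda$. Fix forms $\omega_0=\mathsf a(y)dy_1$ and $\eta_0=\mathsf b(y)dy_2$ of the type \eqref{crossing} on $Q$, with $h_j,\chi_j$ even and $\|\mathsf a-\mathsf b\|_{L^2(Q)}\le\kappa$. This is achieved by taking all four functions close to $1$ in $L^2(-\frac12,\frac12)$. The fields are supported in three kinds of pieces.

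\medskip\noindent\emph{Pyramids.} Let $\Delta=\{(ty,-t):y\in Q,\ 0<t<1\}$. For each patch $P$, the map
\[
\Psi_P(u,z)=\psi(y_P+\rho u)-\rho(1+z)\,\nu\big(\psi(y_P+\rho u)\big)
\]
takes $\Delta$ to a curved pyramid with base $P$ and apex $x_P$. The matrix $D\Psi_P/\rho$ is uniformly close to a fixed rotation. Using a cut-off function, we can thus modify $\Psi_P$ in a small ball about the origin so that it becomes a similarity of ratio $\rho$ near the origin, while $\Psi_P(0)=x_P$ and $D\Psi_P/\rho$ stays close to that rotation. The pyramids are disjoint and lie outside $G$.

Consider the pair \eqref{patch pair} with $V_j=\xi_p+\zeta_p$ and $J_j=\xi_p-\zeta_p$, where $p$ is the $j$-th port of $P$. We pull it back to $\Delta$ by $(ty,-t)\mapsto y$, and transport it by $\Psi_P$. This is an ideal pair. The pull-backs of $\omega^j,\eta^j$ are $O(1/t)$, and the cross section of $\Delta$ has area $t^2$. Hence the transported scalar forms have squared $L^2$-norms at most $C\rho$, with $C$ independent of $m$. We keep only the part $t>r/\rho$ of each pyramid. For small $r$ it ends in a flat square of side $r$.

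\medskip\noindent\emph{Junctions.} At each node $x$ we place a cube of side $r$, with a positively oriented frame, whose top face is centered at $x$. If $x=x_P$, its bottom face is the end of the pyramid and carries the pair \eqref{patch pair}. Otherwise the bottom face carries the zero pair. In the top face we choose one subsquare for each end of a line at $x$. The subsquares have disjoint closures, and their arrangement is independent of $r$ after rescaling. In each of them we put a rescaled copy of
\[
\big(V_\ell(0)\omega_0,\ J_\ell(0)\eta_0\big)\qquad\text{or}\qquad\big(V_\ell(\tau)\omega_0,\ -J_\ell(\tau)\eta_0\big),
\]
according as the end is the initial or the final end of $\ell$. By \eqref{node} and Lemma~\ref{LEM junction}, the pairs on the bottom and top faces are equivalent. We fill the cube with an ideal pair that joins them, obtained by scaling from a pair independent of $r$.

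On each subsquare we erect a frustum of height $r$, which narrows to a concentric square of side $\delta$, called its tip. We extend the pair to the frustum by pull-back, as in the pyramids. The pairs in the cubes and frusta are ideal. Their squared $L^2$-norms add up to at most $C_1r$, where $C_1$ is independent of $r$ and $\delta$.

\medskip\noindent\emph{Tubes.} For each line choose an arc of length less than $c\tau$ that joins its two nodes and lies in $G$, except possibly for its ends. In three dimensions we can arrange that the arcs meet each other, themselves and $X$ only at their ends. For small $r$ we modify them near the nodes, at a small cost in length. We obtain disjoint, smooth, embedded arcs $\gamma_\ell:[0,L_\ell]\to\Omega$, parametrized by arc length, with $L_\ell<c\tau$. They join the centers of the corresponding tips, are perpendicular to the tips, and otherwise avoid the previous pieces. They can be chosen independent of $\delta$.

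Along $\gamma_\ell$ choose a smooth, positively oriented orthonormal frame $(\mathbf n_1,\mathbf n_2,\gamma_\ell')$. In terms of the frames of the cubes, we require it to be $(\mathbf e_1,\mathbf e_2,\mathbf e_3)$ at the initial tip and $(\mathbf e_1,-\mathbf e_2,-\mathbf e_3)$ at the final tip. In the tube
\[
x=\gamma_\ell(z)+\delta\big(y_1\mathbf n_1(z)+y_2\mathbf n_2(z)\big),\qquad y\in Q,\quad0<z<L_\ell,
\]
we use the pair
\[
\big(V_\ell(\mathsf n_\ell z)\,\omega_0,\ J_\ell(\mathsf n_\ell z)\,\eta_0\big),\qquad\mathsf n_\ell=\tau/L_\ell>1/c.
\]
For small $\delta$, the tubes are disjoint from each other and from the other pieces.

\medskip
All the pairs vanish near the lateral faces of their pieces. Their tangential traces agree on the common faces; at a final tip this uses the evenness of $\mathsf a$ and $\mathsf b$. After extension by zero, they define piecewise smooth fields $(E_a,H_a)$, $a=1,\dots,N$, which vanish near $\partial\Omega\setminus\Gamma$.

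\medskip\noindent\emph{The medium.} Let $\Pi_E(x)$ be the orthogonal projection onto the span of $E_1(x),\dots,E_N(x)$, and define $\Pi_H(x)$ likewise. Let $\mathsf n(x)=\mathsf n_\ell$ in the tube of $\ell$, and $\mathsf n(x)=2/c$ elsewhere. Set
\begin{equation}\label{medium}
\eps=\mathsf n\Pi_E+\Lambda(I-\Pi_E),\qquad\mu=\mathsf n\Pi_H+\Lambda(I-\Pi_H).
\end{equation}
In the tubes both projections have rank at most one. By Lemma~\ref{LEM speed}, for large $\Lambda$ this medium belongs to $\CM_c$, and $\eps,\mu\ge c^{-1}I$.

Fix $i$ and a unit vector $w\in\RR^n$. Let $s=\sigma_i$ and $(E,H)=\sum_pw_p(E_{(i,p)},H_{(i,p)})$. The amplitudes of this field at the ports are the entries of $w+T_iw$ and $w-T_iw$, and both vectors have norm at most $2$. Our choice of orientation gives $\nu\times dy_2=dy_1$ and $\nu\times dy_1=-dy_2$ on each patch. By Lemma~\ref{LEM junction} (ii), the incoming and outgoing waves of $(E,H)$ therefore satisfy
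\begin{equation}\label{boundary error}
\|f-\Phi w\|+\|g-\Phi T_iw\|\le Cm^{-1/2}\le C\sqrt\rho.
\end{equation}
We have $\eps E=\mathsf nE$ and $\mu H=\mathsf nH$, so $R_1$ and $R_2$ do not depend on $\Lambda$. As $\Lambda\to\infty$, the integral in \eqref{residual} tends to
\begin{equation}\label{limit residual}
\int_\Omega\mathsf n^{-1}\left(|\Pi_ER_1|^2+|\Pi_HR_2|^2\right).
\end{equation}
Where the pair is ideal, \eqref{ideal} says that $\Pi_E\nabla\times H=\Pi_H\nabla\times E=0$. There the integrand equals $s^2\mathsf n(|E|^2+|H|^2)$. Hence the pyramids contribute at most $C\rho$ to \eqref{limit residual}, and the cubes and frusta at most $CC_1r$.

In the tube of $\ell$ we have $E=V(z)\mathsf a\,dy_1$ and $H=J(z)\mathsf b\,dy_2$, where $V$ and $J$ are now scalar. By \eqref{telegraph}, $V'=-s\mathsf n_\ell J$ and $J'=-s\mathsf n_\ell V$. Consequently
\[
dy_1\wedge dH=s\mathsf n_\ell V\mathsf b\;dy_1\wedge dy_2\wedge dz,\qquad dy_2\wedge dE=-s\mathsf n_\ell J\mathsf a\;dy_1\wedge dy_2\wedge dz.
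\]
The volume form is $\delta^2(1+O(\delta))\,dy_1\wedge dy_2\wedge dz$, and $|dy_j|=\delta^{-1}(1+O(\delta))$. It follows that
\[
|\Pi_ER_1|\le\frac{s\mathsf n_\ell|V|}{\delta}\big(|\mathsf a-\mathsf b|+O(\delta)\big),\qquad|\Pi_HR_2|\le\frac{s\mathsf n_\ell|J|}{\delta}\big(|\mathsf a-\mathsf b|+O(\delta)\big).
\]
Thus, as $\delta\to0$, the tubes contribute to \eqref{limit residual} at most
\[
s^2\kappa^2\sum_\ell\int_0^\tau\left(|V_\ell|^2+|J_\ell|^2\right)dt+o(1).
\]
We now choose $\kappa$, $r$, $\delta$ and $\Lambda$, in this order, so that the integral in \eqref{residual} is at most $C\rho$ for all $i$ and all unit vectors $w$.

Finally, extend \eqref{medium} by $\Lambda I$ outside $\Omega$ and mollify it. By convexity, the smooth medium still belongs to $\CM_c$ and satisfies $\eps,\mu\ge c^{-1}I$. By dominated convergence, the integrals in \eqref{residual} change arbitrarily little. Combining \eqref{residual} with \eqref{boundary error} and $\|\widetilde S\|\le1$, we obtain $\|\widetilde S(\sigma_i)\Phi w-\Phi T_iw\|\le C\sqrt\rho$. \qed

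\section{Cloaking: Proof of Theorem~\ref{THM cloak}}

(i) The set $\CR_c$ contains $0$, and by (F2) it is sequentially compact for weak convergence. Also by (F2), $\CV$ is lower semicontinuous. Hence the minimum is attained. By the parallelogram law and the convexity of $\CR_c$, two minimizers agree on every $f_j$ for almost every $k\in\CK$. They therefore coincide, by (F1). For the same reason $\CV(S)=0$ only if $S=S_0$. Lemma~\ref{LEM necessity} shows that every cloak in $\CM_c$ has visibility at least $v(c)$. Theorem~\ref{THM main}, applied to the minimizer, gives cloaks whose visibilities tend to $v(c)$. The assertion about $\CP$ follows in the same way from Theorem~\ref{THM light} (i).

(ii) By scaling we may assume that $\mathcal O$ is the unit ball. Let $M$ be $c$-admissible in $\Omega$. We shall find a weight $\widetilde M$ that is $(c/5)$-admissible in $\mathcal O$ and equals $M$ on $\Gamma$. This suffices. Indeed, the host has transport speed at most $2/\sqrt{\eps_0\mu_0}\le c/5$. Lemma~\ref{LEM necessity}, applied in $\mathcal O$, then shows that $S_0$ satisfies \eqref{main ineq} for $M$. Thus $S_0\in\CR_c$.

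The following profile is borrowed from the classical ``lady in the lake" pursuit problem. Let
\[
\alpha(r)=\min\Big\{\pi,\ \int_r^1\sqrt{25-t^{-2}}\,dt\Big\}\quad\text{for }\tfrac15\le r\le1,\qquad\alpha(r)=\pi\quad\text{for }r\le\tfrac15.
\]
This function is Lipschitz, since the integral from $\frac15$ to $1$ equals $\sqrt{24}-\arccos\frac15>\pi$. For $x\in\overline{\mathcal O}$, let $\mathsf p_x$ be the uniform probability measure on the cap in $\Gamma$ with center $x/|x|$ and angular radius $\alpha(|x|)$. Thus $\mathsf p_x$ is the point mass at $x$ for $x\in\Gamma$, and it is independent of $x$ where $\alpha=\pi$. Set $\widetilde M(x)=\int M\,d\mathsf p_x$.

Let $x$ move with radial velocity $\dot x_r$ and tangential velocity $\dot x_t$ in the region where $\alpha<\pi$. Then $\mathsf p_x$ is carried along by a rotation of angular speed $|\dot x_t|/|x|$, combined with a dilation of the cap. The dilation moves a point at angle $\vartheta$ from the center so that $\sin(\vartheta/2)/\sin(\alpha/2)$ stays constant. Thus
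\[
|\dot\vartheta|=|\dot\alpha|\,\frac{\tan(\vartheta/2)}{\tan(\alpha/2)}\le|\dot\alpha|.
\]
Every point of the cap therefore moves with speed at most
\[
\frac{|\dot x_t|}{|x|}+|\alpha'|\,|\dot x_r|\le\sqrt{|x|^{-2}+\alpha'^2}\;|\dot x|=5|\dot x|.
\]
Where $\alpha=\pi$ no motion is needed. Following the segment from $x$ to $x'$, we obtain a coupling of $\mathsf p_x$ and $\mathsf p_{x'}$ under which $d(y,y')\le5|x-x'|$. Integrating \eqref{two point} against this coupling gives \eqref{two point} for $\widetilde M$, in $\mathcal O$ and with speed $c/5$. By Lemma~\ref{LEM two point} the proof is complete. \qed

\section*{Appendix}
\subsection*{Optimality of the speeds $1$ and $2$}

We prove part (iii) of Theorem~\ref{THM light}. First let $c>1$. Choose real unit vectors $b_1,b_2\in\CH$ with small disjoint supports $A_1,A_2$, and choose $T$ so that $T<d(x,y)\le cT$ for all $x\in A_1$, $y\in A_2$. Let
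\[
S(s)f=e^{-sT}\big(\langle f,b_1\rangle b_2+\langle f,b_2\rangle b_1\big).
\]
Let $M$ be $c$-admissible, and put $Z=e^{-T\Sigma}$ and $w=(\langle f_a,b_1\rangle)_a$. For $y\in A_2$, Bessel's inequality and \eqref{two point} give
\[
w^TZM(y)Zw\le\int_{A_1}\sum_{a,b}(ZM(y)Z)_{ab}\,f_a\cdot f_b\le\int_{A_1}\sum_{a,b}M_{ab}\,f_a\cdot f_b.
\]
Integrating against $|b_2(y)|^2$, and adding the inequality with $1$ and $2$ exchanged, we find that $S\in\CR_c$.

On the other hand $|E\times H|\le\frac12(|E|^2+|H|^2)$. By \eqref{identity}, the responses of media in $\CP$ therefore satisfy \eqref{main ineq} for all \emph{scalar} $1$-admissible weights. So do their weak limits, and hence, by (F1) and (F2), all elements of $\overline\CP$. The response $S$ violates this inequality for $M=e^{2s\,d(x,A_1)}$ and $f=b_1$. Thus $S\notin\overline\CP$.

Now let $c<c'<2$. We show that the response of the vacuum is not in $\CR_c$. For $U=(E,H)$ write $(E\times H)_i=\frac12U^TN_iU$, with symmetric $6\times6$ matrices $N_i$. Then $\tr N_i^2=4$ and $\sum_iv_iN_i\le|v|I$. For small $s$, the weight
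\[
M(x)=\frac{c'}{2s}I+\sum_ix_iN_i,\qquad\Sigma=sI,
\]
is $c$-admissible, because $\CL M=c'I+O(s)$. Linear combinations of the plane waves $(p,\theta\times p)e^{-s\theta\cdot x}$, with $|\theta|=1$ and $p\perp\theta$, give vacuum solutions $U_a=\mathbf e_a+O(s)$, $a=1,\dots,6$. For these solutions the right side of \eqref{identity} equals
\[
|\Omega|\Big(3c'-\tfrac12\sum_i\tr N_i^2\Big)+O(s)=|\Omega|(3c'-6)+O(s).
\]
This is negative for small $s$, so \eqref{main ineq} fails. \qed

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, On the representation of certain holomorphic functions defined on a polydisc, \emph{Oper. Theory Adv. Appl.} 48 (1990), 47--66.

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Amer. Math. Soc., 2002.

\bibitem{AN} W. Arendt and N. Nikolski, Vector-valued holomorphic functions revisited, \emph{Math. Z.} 234 (2000), 777--805.

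\bibitem{BGNP} D. Beckman, D. Gottesman, M. A. Nielsen and J. Preskill, Causal and localizable quantum operations, \emph{Phys. Rev. A} 64 (2001), 052309.

\bibitem{BC} S. L. Braunstein and C. M. Caves, Wringing out better Bell inequalities, \emph{Ann. Physics} 202 (1990), 22--56.

\bibitem{CHV} F. Cakoni, N. Hovsepyan and M. S. Vogelius, Far field broadband approximate cloaking for the Helmholtz equation with a Drude-Lorentz refractive index, arXiv:2304.09461.

\bibitem{CS02} M. Camar-Eddine and P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002), 1153--1176.

\bibitem{CS03} M. Camar-Eddine and P. Seppecher, Determination of the closure of the set of elasticity functionals, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 211--245.

\bibitem{CM} M. Cassier and G. W. Milton, Bounds on Herglotz functions and fundamental limits of broadband passive quasistatic cloaking, \emph{J. Math. Phys.} 58 (2017), 071504.

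\bibitem{CMW} M. Cassier, G. W. Milton and A. Welters, Broadband quasistatic passive cloaking: bounds and limitations in the near-field regime, arXiv:2601.02169.

\bibitem{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem{GLU} A. Greenleaf, M. Lassas and G. Uhlmann, On nonuniqueness for Calder\'on's inverse problem, \emph{Math. Res. Lett.} 10 (2003), 685--693.

\bibitem{GMO} F. Guevara Vasquez, G. W. Milton and D. Onofrei, Complete characterization and synthesis of the response function of elastodynamic networks, \emph{J. Elasticity} 102 (2011), 31--54.

\bibitem{Ha} H. Hashemi, C.-W. Qiu, A. P. McCauley, J. D. Joannopoulos and S. G. Johnson, Diameter-bandwidth product limitation of isolated-object cloaking, \emph{Phys. Rev. A} 86 (2012), 013804.

\bibitem{Jo} P. B. Johns, A symmetrical condensed node for the TLM method, \emph{IEEE Trans. Microwave Theory Tech.} 35 (1987), 370--377.

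\bibitem{KOVW} R. V. Kohn, D. Onofrei, M. S. Vogelius and M. I. Weinstein, Cloaking via change of variables for the Helmholtz equation, \emph{Comm. Pure Appl. Math.} 63 (2010), 973--1016.

\bibitem{KM} Z. Kuang and O. D. Miller, Computational bounds to light-matter interactions via local conservation laws, arXiv:2008.13325.

\bibitem{Leon} U. Leonhardt, Optical conformal mapping, \emph{Science} 312 (2006), 1777--1780.

\bibitem{Mi} D. A. B. Miller, On perfect cloaking, \emph{Opt. Express} 14 (2006), 12457--12466.

\bibitem{MM} O. D. Miller and F. Monticone, Fundamental limits in photonics and electromagnetics: a tutorial, arXiv:2605.24738.

\bibitem{MS10} G. W. Milton and P. Seppecher, Electromagnetic circuits, arXiv:0805.1079.

\bibitem{MS26} G. W. Milton and P. Seppecher, When light travels with infinite speed: the electromagnetic loop circuits, arXiv:2611.05606.

\bibitem{Monk} P. Monk, \emph{Finite Element Methods for Maxwell's Equations}, Oxford University Press, 2003.

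\bibitem{MA} F. Monticone and A. Al\`u, Do cloaked objects really scatter less?, \emph{Phys. Rev. X} 3 (2013), 041005.

\bibitem{NV} H.-M. Nguyen and M. S. Vogelius, Approximate cloaking for the full wave equation via change of variables: the Drude-Lorentz model, \emph{J. Math. Pures Appl.} 106 (2016), 797--836.

\bibitem{PSS} J. B. Pendry, D. Schurig and D. R. Smith, Controlling electromagnetic fields, \emph{Science} 312 (2006), 1780--1782.

\bibitem{RR} M. Rosenblum and J. Rovnyak, \emph{Hardy Classes and Operator Theory}, Oxford University Press, 1985.

\bibitem{St} B. Strekha et al., Limitations on bandwidth-integrated passive cloaking, arXiv:2408.00710.

\bibitem{ZMM} L. Zhang, F. Monticone and O. D. Miller, All electromagnetic scattering bodies are matrix-valued oscillators, \emph{Nat. Commun.} 14 (2023), doi:10.1038/s41467-023-43221-2.

\end{thebibliography}
\end{document}
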